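\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{The omega-limit sets of Robbins--Monro approximations of hybrid systems: an exact characterization and a converse Lyapunov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stochastic approximations of a hybrid inclusion with unbiased, square-summable noise are considered, and the sets that can occur as their omega-limit sets are determined. Internal chain transitivity is necessary for this but not sufficient. First, a notion of martingale chain is introduced and shown to be dual to semiconcave Lyapunov functions. It is then proved that a compact set with more than one point is a possible omega-limit set if and only if every such function defined near the set is constant on it. A decomposition in the style of Conley follows, together with a converse theorem: all approximations that stay in a compact region converge almost surely to a closed set if and only if one semiconcave Lyapunov function decreases strictly outside that set. For locally Lipschitz differential equations and inclusions, the characterization is exact within the classical class of algorithms with deterministic steps and noise of bounded variance. Examples show that neither smooth nor Lipschitz functions can take the place of semiconcave ones.
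\end{abstract}
\end{frontmatter}

\section{Introduction}

The goal of this paper is to say exactly which sets can be omega-limit sets of a stochastic approximation of a hybrid system in the regime of Robbins and Monro \cite{RM}, where the noise is unbiased and the steps and the noise are square summable. Such a set is known to be internally chain transitive; see \cite{Ben96} for differential equations, \cite{BHS} for differential inclusions, and \cite{GT} for hybrid inclusions. That necessary condition is replaced here by one that is also sufficient. Apart from single equilibria, a compact set is the omega-limit set of some approximation, with positive probability, if and only if every semiconcave function that does not increase along the flows and jumps near the set is constant on the set. A converse Lyapunov theorem for almost sure convergence follows, with no stability assumption. To the author's knowledge, both results are new even for smooth differential equations.

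Convergence of stochastic approximations is usually proved in one of two ways. The first rests on Conley's chain recurrence \cite{Conley}, which was extended to hybrid inclusions in \cite{Goebel23} and applied to their approximations in \cite{GT}, \cite{CT}. Its conclusion is sharp for perturbations that merely tend to zero; see \cite{BH} and \cite[Proposition 3.8]{GT}. However, it does not distinguish unbiased noise from a slowly vanishing bias, and so it needs a Sard-type hypothesis before a Lyapunov function can be used; see \cite[Proposition 3.27]{BHS} and \cite[Section 7]{GT}. The second way is the supermartingale method of Robbins and Siegmund \cite{RS}. It needs no such hypothesis, as in \cite{BT}, but it asks for a Lyapunov function with a Lipschitz gradient, which may be hard to find. For weakly convex minimization, for example, the Moreau envelope was identified as a suitable function in \cite{DD}. Section \ref{sec:basics} recalls the second method in the form used here. The main results show that, once semiconcave functions are admitted, this method is complete.

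The closest precedent is deterministic. Easton \cite{Easton} introduced chains whose errors have a small sum. Fathi and Pageault \cite{FP} showed that such chains are dual to Lipschitz Lyapunov functions, and Bernardi and Florio \cite{BF} developed the corresponding theory for flows. This duality is the model for Section \ref{sec:chains}, where the errors are martingale increments of small total variance. The Lyapunov functions built there are value functions of gambling problems, an idea that goes back to \cite{DS}. The link between martingales and concavity is classical as well \cite{Strassen}. Semiconcave Lyapunov functions appear, for a different purpose, in the stabilization theory of \cite{Rifford}.

Section \ref{sec:main} contains the characterization of omega-limit sets, the decomposition, and the converse theorem. Section \ref{sec:classical} shows that, for locally Lipschitz differential inclusions, the characterization remains exact under the moment hypothesis of \cite[Proposition 4.2]{Ben99} and \cite[Proposition 1.4]{BHS} with exponent two. Section \ref{sec:examples} gives examples, including a system whose approximations converge although neither classical method can show it. Section \ref{sec:bounded} treats boundedness.

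The results describe a class of algorithms, and the noise that realizes a given set is adapted to that set. For a particular step size sequence, or for noise that excites all directions, further sets are excluded; see \cite{Pemantle} and \cite[Sections 8, 9]{Ben99}. Step sizes that are not square summable are not treated.

\section{Hybrid inclusions and their Robbins--Monro approximations}
\label{sec:basics}

This section fixes the setting. Subsection \ref{sec:approx} defines the approximations. Subsection \ref{sec:lyap} defines the Lyapunov functions and records what the classical supermartingale argument says about them.

\subsection{Robbins--Monro approximations}
\label{sec:approx}

The system is the hybrid inclusion in $\R^d$
\begin{equation}\label{eq:H}
x\in C\quad \dot x\in F(x),\qquad\qquad x\in D\quad x^+\in G(x).
\end{equation}
The {\em Hybrid Basic Conditions} of \cite{GST} are assumed throughout: $C$ and $D$ are closed, $F$ and $G$ are outer semicontinuous and locally bounded, $F$ has nonempty convex values on $C$, and $G$ has nonempty values on $D$. A point $z$ is an {\em equilibrium} if $z\in C$ and $0\in F(z)$, or $z\in D$ and $z\in G(z)$. The closed unit ball is denoted $\B$.

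A sequence $x=\{x_n\}_{n\geq0}$ adapted to a filtration $\{\F_n\}$ is a {\em Robbins--Monro approximation} of \eqref{eq:H} if, at each $n$, it does one of the following:
\begin{itemize}
\item it {\em flows}: $x_n\in C$ and $x_{n+1}=x_n+h_nf_n+w_{n+1}$, with $h_n>0$ and $f_n\in F(x_n)$;
\item it {\em jumps}: $x_n\in D$ and $x_{n+1}=g_n+w_{n+1}$, with $g_n\in G(x_n)$;
\item it {\em stops}, and then remains stopped at $x_n$ forever.
\end{itemize}
The choice among these, and $h_n,f_n,g_n$, are $\F_n$-measurable. The noise has finite conditional variance and $\E[w_{n+1}|\F_n]=0$. Set $h_n=0$ and $f_n=0$ if $x$ does not flow, and $w_{n+1}=0$ if it stops. The {\em cost} is
$$Q:=\sum_{n\geq0}q_n,\qquad q_n:=h_n^2(1+|f_n|^2)+\E\left[|w_{n+1}|^2\,\middle|\,\F_n\right].$$
The {\em duration} $\theta_n$ of a step is $h_n$ for a flow, $1$ for a jump, and $0$ otherwise. A sample path is {\em regular} if it is bounded, $\sum\theta_n=\infty$, and $Q<\infty$. Its set of cluster points is denoted $\omega(x)$. By the martingale convergence theorem, $\sum w_n$ converges almost surely on $\{Q<\infty\}$.

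The approximation has {\em deterministic step sizes} if its successive flows use the successive terms of a fixed nonincreasing sequence that is square summable but not summable. Counting flows and jumps separately turns a sample path into a hybrid sequence in the sense of \cite{GT}. Under the moment conditions of \cite[Section 6.3]{GT} with $p=1$, bounded sample paths have finite cost. The conditional means are required here to lie in the data of \eqref{eq:H}, while in \cite{GT} they need only approach the data.

\subsection{Semiconcave Lyapunov functions}
\label{sec:lyap}

A function $V:\R^d\to\R$ is {\em $\lambda$-semiconcave} if $V-\lambda|\cdot|^2$ is concave, and {\em semiconcave} if this holds for some $\lambda\geq0$; see \cite{CS}. Such a function is locally Lipschitz and has directional derivatives $V'(z;f)$. By concavity, for $c\in\R$,
\begin{equation}\label{eq:flow}
V'(z;f)\leq-c\quad\Longleftrightarrow\quad V(z+hf)\leq V(z)-ch+\lambda h^2|f|^2\quad\forall h>0,
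\end{equation}
and, for every square-integrable $w$ with mean zero,
\begin{equation}\label{eq:jensen}
\E V(z+w)\leq V(z)+\lambda\E|w|^2 .
\end{equation}
Conversely, \eqref{eq:jensen} for all two-valued $w$ is the definition of concavity of $V-\lambda|\cdot|^2$.

For $N\subset\R^d$ and $c\geq0$, say that $V$ {\em decreases at rate $c$ on $N$} if
\begin{equation}\label{eq:lyap}
\begin{aligned}
V'(z;f)&\leq-c &&\forall z\in C\cap N,\ f\in F(z),\\
V(g)-V(z)&\leq-c &&\forall z\in D\cap N,\ g\in G(z).
\end{aligned}
\end{equation}
Let $\V(N)$ be the set of bounded semiconcave functions that decrease at rate $0$ on $N$. A function $V\in\V(N)$ is {\em strict at $z$} if it decreases at a positive rate on $N\cap B$ for some neighborhood $B$ of $z$.

The Robbins--Siegmund theorem \cite{RS} is used in the following form. If $U_n,a_n,b_n$ are nonnegative and adapted and $\E[U_{n+1}|\F_n]\leq U_n+a_n-b_n$, then, almost surely on $\{\sum a_n<\infty\}$, $U_n$ converges and $\sum b_n<\infty$.

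\begin{lemma}\label{lem:RS}
Let $N$ be a Borel set, $V_0\in\V(N)$, and $x$ a Robbins--Monro approximation. For almost every regular sample path with $x_n\in N$ for all large $n$:
\begin{itemize}
\item[(a)] every $V\in\V(N)$ is constant on $\omega(x)$;
\item[(b)] $V_0$ is strict at no point of $\omega(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V\in\V(N)$ be $\lambda$-semiconcave and decrease at rate $c\geq0$ on $N\cap B$, where $B$ is a ball. By \eqref{eq:flow} and \eqref{eq:jensen}, on $\{x_n\in N\}$,
\begin{equation}\label{eq:super}
\E[V(x_{n+1})|\F_n]\leq V(x_n)+\lambda q_n-c\,\theta_n\one_B(x_n).
\end{equation}
For each $n_0$, stop $x$ at its first exit from $N$ after $n_0$, and apply the Robbins--Siegmund theorem to $V(x_n)-\inf V$. On almost every path under consideration, $V(x_n)$ converges and $c\sum\theta_n\one_B(x_n)<\infty$.

The set $\V(N)$ has a countable subset that is dense for locally uniform convergence. Almost surely, all members of this subset are constant on the compact set $\omega(x)$. This proves (a).

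The set where $V_0$ is strict is covered by the interiors of countably many balls $z+r\B$ such that $V_0$ decreases at a positive rate on $N\cap B$, with $B:=z+2r\B$. Fix one such ball, and let $\bar f\geq1$ bound $F$ on $B$. From some index on, the path makes no jump from $B$, its flows from $B$ have total duration less than $r/(2\bar f)$, and the partial sums of $\sum w_n$ vary by less than $r/2$. If the path then enters $z+r\B$, it never leaves $B$, and so $\sum\theta_n<\infty$. This contradicts regularity and proves (b).
\end{proof}

\begin{lemma}\label{lem:equil}
The limit of almost every regular sample path that converges is an equilibrium.
\end{lemma}

\begin{proof}
Let $x_n\to z$, and suppose that $\sum w_n$ converges. If there are infinitely many jumps, then $g_n\to z$ along them, so $z\in D$ and $z\in G(z)$. Otherwise $z\in C$, $\sum h_n=\infty$, and $\sum h_nf_n$ converges. If $0\notin F(z)$, separation and outer semicontinuity give $p\in\R^d$ with $\langle p,f_n\rangle\geq1$ for all large $n$, which is impossible.
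\end{proof}

A bounded semiconcave function is globally Lipschitz. Hence both lemmas remain true if $\F_n$-measurable, summable errors are added to the steps.

\section{Martingale chains}
\label{sec:chains}

This section develops the notion of chain that fits Robbins--Monro approximations. Subsection \ref{sec:moves} gives the definitions, and Subsection \ref{sec:duality} proves the duality with semiconcave Lyapunov functions. Subsection \ref{sec:realize} turns sequences of chains into approximations with deterministic step sizes.

\subsection{Moves, scripts, and chains}
\label{sec:moves}

Fix $N\subset\R^d$. Three kinds of {\em moves} from a point $z$ are allowed:
\begin{itemize}
\item a {\em flow} to $z+hf$, where $z\in C\cap N$, $f\in F(z)$, and $0<h\leq1$, with cost $h^2(1+|f|^2)$ and duration $h$;
\item a {\em jump} to $g\in G(z)$, where $z\in D\cap N$, with cost $0$ and duration $1$;
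\item a {\em kick} to $z+w$, where $z$ is arbitrary and $w$ is a random vector with finitely many values and mean zero, with cost $\E|w|^2$ and duration $0$.
\end{itemize}
Flows and jumps are called {\em proper} moves. A {\em script in $N$ from $y$} is an adapted sequence $z_0=y,z_1,\dots$ in which each term results from the previous one by a move chosen measurably from the past. The law of a kick is understood conditionally on the past. A script {\em ends} by making zero kicks forever. Its total cost is again denoted $Q$.

A {\em martingale chain}, or just a {\em chain}, is a script prescribed by a finite rooted tree. Each interior node carries a move, its children are the outcomes of that move, and the script ends at the leaves. Its random final point is denoted $Z$. A chain can be cut at any nodes, and further chains can be attached at its leaves.

One kick is used repeatedly. The {\em shift by $u\neq0$} takes the value $u$ with probability $1/(1+|u|)$, and otherwise it {\em fails} and takes the value $-u/|u|$. It has mean zero and cost $|u|$, and it fails with probability at most $|u|$. The shift by $0$ is the zero kick.

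For $y,y'\in\R^d$, define
$$\Delta_N(y,y'):=\inf\left\{\P(Z\neq y')+\E Q\ :\ \text{chains in $N$ from $y$}\right\}.$$
A nonempty compact set $K$ is {\em martingale transitive} if either it consists of one equilibrium, or it has more than one point and $\Delta_N(y,y')=0$ for all $y,y'\in K$ and all neighborhoods $N$ of $K$.

\subsection{Duality}
\label{sec:duality}

For $B\subset\R^d$, let $T_B$ be the total duration of the moves of a chain that start in $B$.

\begin{lemma}\label{lem:value}
Let $N,B\subset\R^d$, $\lambda>0$, and $\varphi:\R^d\to[0,1]$. Define
$$W(y):=\sup\left\{\E\left[\varphi(Z)+T_B-\lambda Q\right]\ :\ \text{chains in $N$ from $y$}\right\}.$$
Then $W\geq\varphi$. If $W$ is bounded, then it is $\lambda$-semiconcave, belongs to $\V(N)$, and decreases at rate $1$ on $N\cap B$.
\end{lemma}

\begin{proof}
The chain with no moves gives $W\geq\varphi$. Make one move from $z$, and attach a nearly optimal chain at each of its finitely many outcomes. For a kick, a flow, and a jump, respectively, this gives
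\begin{align*}
W(z)&\geq\E W(z+w)-\lambda\E|w|^2,\\
W(z)&\geq W(z+hf)+h\one_B(z)-\lambda h^2(1+|f|^2),\\
W(z)&\geq W(g)+\one_B(z).
\end{align*}
The first inequality is \eqref{eq:jensen}, so $W$ is $\lambda$-semiconcave. The second, as $h\to0$, and the third give \eqref{eq:lyap}.
\end{proof}

\begin{proposition}\label{prop:duality}
For all $N\subset\R^d$ and $y,y'\in\R^d$,
$$\Delta_N(y,y')=\max\left\{V(y')-V(y)\ :\ V\in\V(N)\text{ is $1$-semiconcave},\ 0\leq V\leq1\right\}.$$
In particular, $\Delta_N(y,y')=0$ if and only if $V(y')\leq V(y)$ for all $V\in\V(N)$.
\end{proposition}

\begin{proof}
Let $V$ be as in the maximum. By \eqref{eq:flow} and \eqref{eq:jensen}, along any chain in $N$ from $y$, the value of $V$ minus the accumulated cost is a supermartingale. Thus
$$V(y)\geq\E V(Z)-\E Q\geq V(y')-\P(Z\neq y')-\E Q,$$
and so $V(y')-V(y)\leq\Delta_N(y,y')$. Lemma \ref{lem:value}, with $\varphi=\one_{\{y'\}}$, $B=\emptyset$, and $\lambda=1$, shows that $W=1-\Delta_N(\cdot,y')$ is one of the functions in the maximum. Since $W(y')=1$, it gives equality. The last claim follows because an increasing affine map takes any member of $\V(N)$ into the class in the maximum.
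\end{proof}

\begin{corollary}\label{cor:dual}
A compact set $K$ with more than one point is martingale transitive if and only if, for every neighborhood $N$ of $K$, every $V\in\V(N)$ is constant on $K$.
\end{corollary}

\subsection{From chains to approximations}
\label{sec:realize}

A script differs from an approximation in that it can make several kicks in a row. The first lemma merges them.

\begin{lemma}\label{lem:merge}
Consider a script in $N$ from $y$ with $\E Q<\infty$. For $n\geq0$, let $x_n$ be the point from which it makes its $(n+1)$-st proper move, or its limit if there is no such move. Then $x$ is a Robbins--Monro approximation with the same flows and jumps, and its expected cost plus $\E|x_0-y|^2$ equals $\E Q$. If $N$ is bounded, then almost surely:
\begin{itemize}
\item[(a)] if the script has finite total duration, then it converges;
\item[(b)] otherwise, the sample path of $x$ is regular, lies in $N$, and has the same cluster points as the script.
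\end{itemize}
\end{lemma}

\begin{proof}
The running sum $M$ of the kicks is a martingale bounded in $L^2$, and so it converges. In particular, a script with finitely many proper moves has a limit. The index $\nu_n\leq\infty$ at which the $(n+1)$-st proper move starts is a stopping time. Let $\F_n$ be the $\sigma$-field at $\nu_n$, let $w_{n+1}:=M_{\nu_{n+1}}-M_{\nu_n}$, and let $x$ stop at $n$ if $\nu_n=\infty$. Optional stopping gives $\E[w_{n+1}|\F_n]=0$ and the identity for the costs.

Let $N$ be bounded, so that $F$ is bounded on $N$. If the total duration is finite, there are finitely many jumps and the displacements due to flows are summable, which gives (a). Otherwise, all $\nu_n$ are finite. Each point of the script differs from the next term of $x$ by an increment of $M$, and these increments tend to zero. This gives (b).
\end{proof}

The step sizes of a script depend on its history. The next lemma removes this dependence without using any continuity of $F$.

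\begin{lemma}\label{lem:steps}
Let $N$ be bounded, let $\bar f\geq1$ bound $F$ on $N$, and let $\ve\in(0,1)$. For every script in $N$ with $\E Q\leq\ve$, there is a second script in $N$, on an enlarged probability space, such that:
\begin{itemize}
\item[(a)] its successive flows use the successive terms of a deterministic nonincreasing sequence that is not summable and whose squares sum to at most $2\ve$;
\item[(b)] its expected cost is at most $3\bar f\ve$;
\item[(c)] outside an event of probability $5\bar f\ve$, it copies the kicks and jumps of the first script and replaces each flow, from $z$ to $z+hf$, by finitely many moves that lead from $z$ to $z+hf$, the proper ones among which start at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
For a flow of the first script, let $h$ be its size and $\tau$ the total size of the earlier flows. The sizes of the flows with $\tau\leq j+3$ sum to at most $j+4$. By dominated convergence, there are numbers $\eta_0\geq\eta_1\geq\dots$, reciprocals of integers, such that $\eta_j\leq\ve2^{-j}$ and
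\begin{equation}\label{eq:eta}
\E\sum_{\text{flows}}h\,\one\{h<\eta_j,\ \tau\leq j+3\}\leq\ve2^{-j}.
\end{equation}
The sequence in (a) consists of $1/\eta_0$ copies of $\eta_0$, then $1/\eta_1$ copies of $\eta_1$, and so on. Thus, the next unused term is $\eta_j$ when the terms already used have their sum in $[j,j+1)$.

Consider a flow from $z$ to $z+hf$, and let $\eta$ be the next unused term. If $h<\eta$, replace the flow by the shift by $hf$. Otherwise, make a {\em trial}: flow to $z+\eta f$, and then kick to $z+hf$ with probability $\eta/h$ and back to $z$ with the remaining probability. This kick has mean zero and cost $\eta(h-\eta)|f|^2$, so the trial costs at most $\eta h(1+|f|^2)$. Repeat with the next terms of the sequence until $z+hf$ is reached. This takes finitely many trials almost surely, because the sequence is not summable. All new kicks use independent auxiliary randomness.

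Let $H$ be the sum of the terms used in these trials. Exactly one trial succeeds, and a trial of size $\eta$ succeeds with probability $\eta/h$. Hence $H$ has conditional mean $h$, and the expected cost of the trials is at most that of the flow they replace. For the same reason, the sum $H_i$ of the terms used from the $i$-th trial on has conditional mean $h$ when that trial starts. If $\eta_{(i)}$ is the size of the $i$-th trial, then $H^2\leq2\sum_i\eta_{(i)}H_i$, so the conditional variance of $H$ is at most $h^2$. Consequently, the running sum of the differences $H-h$ is a martingale with second moment at most $\ve$. Its absolute value ever exceeds $1$ with probability at most $\ve$.

End the second script as soon as this happens, a new shift fails, or the total size of the flows replaced by shifts exceeds $1$. Until then, $\tau$ exceeds the sum of the used terms by at most $2$. Hence every flow replaced by a shift is counted in \eqref{eq:eta} for some $j$, and the expected total size of these flows is at most $2\ve$. The new shifts therefore add at most $2\bar f\ve$ to the expected cost. The three reasons for ending have probabilities at most $\ve$, $2\bar f\ve$, and $2\ve$. This gives (b) and (c).
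\end{proof}

\begin{proposition}\label{prop:realize}
Let $N_0\supset N_1\supset\dots$ be bounded sets, and let $\{y_i\}$ be a sequence that does not converge and satisfies $\Delta_{N_i}(y_i,y_{i+1})=0$ for all $i$. For every $\ve>0$, there is a Robbins--Monro approximation with the following properties. It has deterministic step sizes whose squares sum to at most $\ve$, it flows and jumps only from $N_0$, and $\E Q\leq\ve$. With probability at least $1-\ve$, its sample path is regular, and $\omega(x)$ contains all cluster points of $\{y_i\}$ and is contained in $\bigcap_i\overline{N_i}$.
\end{proposition}

\begin{proof}
Let $\ve'>0$ be small. For each $i$, pick a chain in $N_i$ from $y_i$ with $\P(Z\neq y_{i+1})+\E Q\leq\ve'2^{-i-1}$. Run these chains in order, and end if one of them misses its target. The resulting script has expected cost at most $\ve'$, and it visits all the $y_i$ with probability at least $1-\ve'$. Apply Lemma \ref{lem:steps} and then Lemma \ref{lem:merge}. Outside an event of probability $(1+5\bar f)\ve'$, the second script visits all the $y_i$ in order, and its proper moves after the visit to $y_i$ start in $N_i$. It then does not converge, so conclusion (b) of Lemma \ref{lem:merge} applies.
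\end{proof}

\section{Omega-limit sets of Robbins--Monro approximations}
\label{sec:main}

This section contains the main results. Subsection \ref{sec:char} characterizes the possible omega-limit sets. Subsection \ref{sec:conley} describes the maximal ones in a compact region and deduces the converse Lyapunov theorem.

\subsection{The characterization}
\label{sec:char}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] For every Robbins--Monro approximation of \eqref{eq:H}, the omega-limit set of almost every regular sample path is martingale transitive.
\item[(b)] For every martingale transitive set $K$ and every $\ve>0$, there is a Robbins--Monro approximation, with deterministic step sizes and $\E Q\leq\ve$, whose sample path is regular and satisfies $\omega(x)=K$ with probability at least $1-\ve$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), discard the null set of Lemma \ref{lem:equil}, and the null sets of Lemma \ref{lem:RS}(a) for all finite unions $N'$ of open balls with rational centers and radii. Consider one of the remaining regular paths. If $\omega(x)$ is a point, that point is an equilibrium. Otherwise, let $N$ be a neighborhood of $\omega(x)$, and pick $N'$ with $\omega(x)\subset N'\subset N$. The path is eventually in $N'$, and $\V(N)\subset\V(N')$. So every $V\in\V(N)$ is constant on $\omega(x)$, and Corollary \ref{cor:dual} applies.

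For (b), an equilibrium is realized by a constant sequence without noise. If $K$ has more than one point, take a sequence $\{y_i\}$ in $K$ whose set of cluster points is $K$. Apply Proposition \ref{prop:realize} with $N_i=K+2^{-i}\B$.
\end{proof}

Almost every regular sample path in (b) is an asymptotic simulation in the sense of \cite[Section 5.2]{GT}. By \cite[Theorem 5.1]{GT}, the omega-limit set of an asymptotic simulation is internally chain transitive. Thus, martingale transitive sets are internally chain transitive. Section \ref{sec:examples} shows that the converse fails.

\subsection{A decomposition and a converse Lyapunov theorem}
\label{sec:conley}

Throughout this subsection, $X\subset\R^d$ is a nonempty compact set. The {\em martingale recurrent set} $\M(X)$ consists of the points of $X$ at which no member of $\V(X)$ is strict. The {\em class} of $z\in X$ is
$$[z]:=\left\{y\in X\ :\ V(y)=V(z)\ \ \forall V\in\V(X)\right\}.$$
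Both sets are compact. The next lemma shows that the points of $\M(X)$ are indeed recurrent.

\begin{lemma}\label{lem:return}
For every $z\in\M(X)$ and $\ve>0$, there is a chain in $X$ from $z$ with $\E Q\leq\ve$ that, with probability at least $1-\ve$, has duration at least $1$ and ends at $z$.
\end{lemma}

\begin{proof}
Fix $r,\lambda>0$, and let $B:=z+r\B$. Call $\E[T_B-\lambda Q]$ the {\em value} of a chain. The function $W$ of Lemma \ref{lem:value}, with $N=X$ and $\varphi=0$, is unbounded, since otherwise it would be strict at $z$. Let $S_n$ be the supremum of the values of all chains in $X$ of depth at most $n$, from all initial points. Then $S_n\leq n$ and $S_n\to\infty$.

Take $n$ with $S_n>1$, and a chain of depth at most $n$ with value at least $S_n-1$. Nothing is gained before its first proper move from $B$. So one of its subchains that begins with such a move also has value at least $S_n-1$. Pass to that subchain.

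Cut it at the first node at which the accumulated $T_B$ is at least $1$ and a proper move from $B$ is prescribed. Let $\pi$ be the probability of reaching such a node, and let $Q'$ be the cost of the cut chain. Along the cut chain, $T_B\leq2$. Each removed subchain has value at most $S_n$. Hence $S_n-1\leq2-\lambda\E Q'+\pi S_n$, that is,
$$\lambda\E Q'+(1-\pi)S_n\leq3 .$$
The root and the cut nodes lie in $B$. Add a shift from $z$ to the root, ending the chain if it fails, and a shift from each cut node to $z$. The new chain has expected cost at most $3/\lambda+2r$. With probability at least $1-3/S_n-2r$, it has duration at least $1$ and ends at $z$. Take $r$ small, $\lambda$ large, and then $n$ large.
\end{proof}

\begin{theorem}\label{thm:conley}
\begin{itemize}
\item[(a)] Some $V\in\V(X)$ is strict at every point of $X\setminus\M(X)$.
\item[(b)] For every Robbins--Monro approximation, the omega-limit set of almost every regular sample path that is eventually in $X$ is contained in $\M(X)$ and in a single class.
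\item[(c)] For every $z\in\M(X)$, one has $[z]\subset\M(X)$. For every $\ve>0$, there is a Robbins--Monro approximation with deterministic step sizes whose sample path, with probability at least $1-\ve$, is regular, lies in $X$, and satisfies $\omega(x)=[z]$.
\end{itemize}
\end{theorem}

\begin{proof}
The set where a member of $\V(X)$ is strict is open. Hence countably many $\lambda_i$-semiconcave functions $V_i\in\V(X)$ suffice to have one that is strict at each point of $X\setminus\M(X)$. Pick $c_i>0$ with $\sum c_i(\lambda_i+\sup|V_i|)<\infty$, and let $V:=\sum c_iV_i$. This function is bounded and semiconcave. Summing the inequalities on the right side of \eqref{eq:flow}, and those for the jumps, shows that it satisfies (a). Lemma \ref{lem:RS}, with $V_0=V$, then gives (b).

For (c), suppose first that $[z]$ has more than one point. By Proposition \ref{prop:duality}, $\Delta_X$ vanishes on $[z]\times[z]$. Apply Proposition \ref{prop:realize} with $N_i=X$ and a sequence in $[z]$ whose set of cluster points is $[z]$. With probability at least $1-\ve$, the sample path is regular, lies in $X$, and has $\omega(x)\supset[z]$. By (b), $\omega(x)=[z]\subset\M(X)$ for almost all such paths.

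Suppose now that $[z]=\{z\}$. Run, in order, the chains of Lemma \ref{lem:return} for $\ve=2^{-i}$, $i\geq2$, and end if one of them does not return to $z$. With probability at least $1/2$, this script has infinite duration and visits $z$ infinitely often. Lemma \ref{lem:merge} gives an approximation whose sample path, with positive probability, is regular, lies in $X$, and has $z\in\omega(x)$. By (b), almost all such paths converge to $z$. By Lemma \ref{lem:equil}, $z$ is an equilibrium, and a constant sequence realizes it.
\end{proof}

\begin{corollary}\label{cor:converse}
For a closed set $A\subset\R^d$, the following are equivalent.
\begin{itemize}
\item[(a)] For every Robbins--Monro approximation, almost every regular sample path that lies in $X$ satisfies $\omega(x)\subset A$.
\item[(b)] The same holds for every approximation with deterministic step sizes.
\item[(c)] There is a semiconcave function $V\in\V(X)$ that is strict at every point of $X\setminus A$.
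\end{itemize}
\end{corollary}

\begin{proof}
Clearly, (a) implies (b). By Theorem \ref{thm:conley}(c), (b) implies $\M(X)\subset A$, and then Theorem \ref{thm:conley}(a) gives (c). Lemma \ref{lem:RS}(b) shows that (c) implies (a).
\end{proof}

\section{Differential inclusions and noise of bounded variance}
\label{sec:classical}

The noise constructed above has summable variances, but it need not be comparable to the step sizes. This section removes that defect for locally Lipschitz differential inclusions, and in particular for differential equations.

Let $C=\R^d$ and $D=\emptyset$. A {\em classical algorithm} is an adapted sequence
$$x_{k+1}=x_k+h_k(f_k+v_{k+1}),\qquad f_k\in F(x_k),\qquad \E[v_{k+1}|\F_k]=0,$$
in which $f_k$ is $\F_k$-measurable, the $h_k>0$ are deterministic, and
$$\sum_kh_k=\infty,\qquad\sum_kh_k^2<\infty,\qquad\sup_k\E|v_k|^2<\infty .$$

\begin{theorem}\label{thm:classical}
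Let $F$ be locally Lipschitz in the Hausdorff distance. A nonempty compact set $K$ is, with positive probability, the omega-limit set of a bounded sample path of some classical algorithm if and only if it is martingale transitive. In that case, the probability can be made arbitrarily close to $1$.
\end{theorem}

\begin{proof}
Almost every bounded sample path of a classical algorithm is regular, so necessity follows from Theorem \ref{thm:main}(a). An equilibrium is realized without noise. Let $K$ be martingale transitive with more than one point. The idea is to sample the approximation of Theorem \ref{thm:main}(b) on a time grid whose spacing matches the size of the noise. Below, $c$ denotes constants that depend only on $F$ and $K$.

Fix $\ve\in(0,1/3)$. Let $\{z_n\}$ be the approximation given by Proposition \ref{prop:realize} in the proof of Theorem \ref{thm:main}(b), with step sizes $\eta_n$, velocities $e_n$, and noise $w_n$. Let $\tau_n:=\eta_0+\dots+\eta_{n-1}$. Set $\zeta:=\tau_n$ if the approximation first stops at $n$, and $\zeta:=\infty$ if it never stops. For $t\in[\tau_n,\tau_{n+1})$, define
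\begin{gather*}
\G_t:=\F_n,\qquad\eta(t):=\eta_n,\qquad e(t):=e_n\one\{t<\zeta\},\\
M(t):=w_1+\dots+w_n,\qquad y(t):=z_n+(t-\tau_n)e(t).
\end{gather*}
Then $y(t)=z_0+\int_0^te(s)\,ds+M(t)$ and $|e|\leq c$. For $t<\zeta$, both $z_n$ and $y(t)$ lie in a ball that depends only on $F$ and $K$. The function
$$\phi(t):=\E|M(t)|^2+\int_0^t\eta(s)\,ds+\P(\zeta\leq t)$$
is nondecreasing, right continuous, and bounded by $3\ve$.

Let $t_0:=0$ and $t_{k+1}:=t_k+h_k$, where $h_k$ is the least $h\geq\ve/(k+1)$ with $\phi(t_k+h)-\phi(t_k)\leq h^2$. The least such $h$ exists by right continuity, and it is at most $1$. Write $\delta_k:=\phi(t_{k+1})-\phi(t_k)$. If $h_k>\ve/(k+1)$, then minimality gives $\delta_k\geq h_k^2$. Thus
$$\delta_k\leq h_k^2\leq\delta_k+\ve^2/(k+1)^2,$$
so $\sum h_k=\infty$ and $\sum h_k^2\leq4\ve$.

On the event $\{t_k<\zeta\}\in\G_{t_k}$, let
$$\bar e_k:=\frac1{h_k}\,\E\Big[\int_{t_k}^{t_{k+1}}e(s)\,ds\ \Big|\ \G_{t_k}\Big],$$
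let $f_k$ be the point of $F(y(t_k))$ nearest to $\bar e_k$, and set
$$b_k:=h_k(\bar e_k-f_k),\qquad u_{k+1}:=y(t_{k+1})-y(t_k)-h_k\bar e_k .$$
Off that event, set $b_k=u_{k+1}=0$. Then $\E[u_{k+1}|\G_{t_k}]=0$ and $\E|u_{k+1}|^2\leq c(h_k^2+\delta_k)\leq ch_k^2$. For $t_k<\zeta$ and $s\in[t_k,t_{k+1}]$, the Lipschitz property gives
$$\operatorname{dist}\big(e(s),F(y(t_k))\big)\leq c\big(\eta(s)+h_k+|M(s)-M(t_k)|+\one\{\zeta\leq s\}\big).$$
The distance to a convex set is a convex function. Hence, by Jensen's inequality,
$$\E|b_k|\leq c\big(\delta_k+h_k^2+h_k\sqrt{\delta_k}\big)\leq ch_k^2 .$$

Let $s_{k+1}$ be the shift by $b_k$, drawn with independent auxiliary randomness, which is added to the filtration $\{\G_{t_k}\}$. Start from $x_0:=z_0$. As long as $t_k<\zeta$ and no shift has failed, let
$$x_{k+1}:=x_k+h_kf_k+u_{k+1}+s_{k+1}.$$
Afterwards, use the element of least norm of $F(x_k)$ and no noise. The noise is conditionally centered, and
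$$h_k^2\,\E|v_{k+1}|^2\leq2\E|u_{k+1}|^2+2\E|b_k|\leq ch_k^2,$$
so this is a classical algorithm. Some shift fails with probability at most $\sum\E|b_k|\leq c\ve$. If none fails and $\zeta=\infty$, then $x_k=y(t_k)$ for all $k$. Since $M$ converges, $e$ is bounded, and both $h_k$ and $\eta_n$ tend to zero, the sequence $\{x_k\}$ is then bounded and has the same cluster points as $\{z_n\}$. Thus $\omega(x)=K$ with probability at least $1-c\ve$.
\end{proof}

\section{Examples}
\label{sec:examples}

The first two examples compare martingale transitivity with the known notions, and show that the class of semiconcave functions can be neither enlarged to Lipschitz functions nor reduced to smooth ones. The third applies the criterion to conservative dynamics.

\subsection{A circle}

Consider a smooth, compactly supported vector field in the plane that is given near the unit circle, in polar coordinates, by
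$$\dot r=1-r,\qquad\dot\vartheta=b(\vartheta).$$
Here $b\geq0$ vanishes exactly on a nonempty, closed, proper subset $S$ of the circle. The circle is internally chain transitive for every $S$. It is martingale transitive if and only if $S$ has empty interior.

Indeed, if $S$ contains an arc, take a smooth, periodic, nonconstant $u$ with $u'\leq0$ off that arc. Multiplied by a cutoff in $r$, the function $u(\vartheta)$ belongs to $\V(N)$ for a neighborhood $N$ of the circle. Conversely, let $S$ have empty interior and let $V\in\V(N)$. The function $v(\vartheta):=V(\cos\vartheta,\sin\vartheta)$ is semiconcave, so $v'_+(\vartheta)-c\vartheta$ is nonincreasing for some $c$, where $v'_+$ is the right derivative. Also, $v'_+\leq0$ on the dense complement of $S$. Approaching any point from the left within that complement gives $v'_+\leq0$ everywhere. Being periodic, $v$ is constant.

Now let $S$ have empty interior and positive measure. Let $u$ be periodic with $u'=1$ almost everywhere on $S$ and $u'$ equal to a negative constant off $S$. The Lipschitz function $U:=u(\vartheta)+(r-1)^2$ decreases strictly along every nonconstant solution near the circle. It therefore prevents chains with a small sum of errors from going around the circle; compare \cite{FP}. Nevertheless, by Theorem \ref{thm:classical}, some classical algorithm has the whole circle as its omega-limit set with probability close to $1$.

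The same example shows that the step sizes in Theorem \ref{thm:classical} cannot be prescribed. If $h_k=1/(k+1)$, the inequalities of Doob and Gronwall show that, over the $i$-th unit of time, the iterates deviate from a solution by $O(e^{-i/2})$ in expectation. These deviations are summable. Hence $U(x_k)$ converges on almost every path that approaches the circle, and the circle is not an omega-limit set.

\subsection{Convergence without a differentiable Lyapunov function}

Let $\psi:\R\to\R$ be smooth, zero on $(-\infty,0]$, and positive on $(0,\infty)$. Write $\|z\|:=\max\{|z_1|,|z_2|\}$, and consider the data
\begin{gather*}
C:=\{z\in\R^2:1\leq\|z\|\leq2\},\qquad F(z):=\big(-z_2\psi(z_2^2-z_1^2),\ z_1\psi(z_1^2-z_2^2)\big),\\
D:=\{(1,0),(0,0)\},\qquad G(1,0):=(0,0),\qquad G(0,0):=(2,0).
\end{gather*}
Flows run counterclockwise along the sides of the squares on which $\|z\|$ is constant, and the corners are equilibria. Let $X:=C\cup D$.

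Chains with small errors can pass the corners and can move along the diagonals. So $X$ is internally chain transitive, and chain transitivity does not exclude the origin from omega-limit sets.

Differentiable Lyapunov functions do not exclude it either. Let $U$ be continuously differentiable and satisfy \eqref{eq:lyap} on $X$ with $c=0$. Then $U$ is nonincreasing around each square, and hence constant on it. Its gradient at a corner is orthogonal to two sides, and so is zero. Thus $U$ is constant along the diagonals, and so on all of $C$. It follows that $U(1,0)=U(0,0)=U(2,0)$, and $U$ is not strict at the origin.

On the other hand,
$$V(z):=\min\left\{e^{-\|z\|},\ e^{-3/2}+|z|^2\right\}$$
is bounded, and it is semiconcave because it can be written as a minimum of finitely many smooth functions with bounded Hessians. It equals $e^{-\|z\|}$ near $C$, so $V'(z;F(z))=0$ on $C$. Its values at $(1,0)$, $(0,0)$, and $(2,0)$ are $e^{-1}>e^{-3/2}>e^{-2}$. Hence $V\in\V(X)$, and $V$ is strict at the origin. By Lemma \ref{lem:RS}, almost every regular sample path of every approximation jumps finitely many times and approaches a single square.

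\subsection{Invariant tori are not barriers}

A periodic orbit in an invariant manifold is {\em nondegenerate} if $1$ is not an eigenvalue of its linearized Poincar\'e map within that manifold.

\begin{proposition}\label{prop:tori}
Let $F$ be a smooth vector field on $\R^d$, and let $\Sigma$ be a smooth, compact, connected, invariant submanifold without boundary in which nondegenerate periodic orbits are dense. Then $\Sigma$ is martingale transitive.
\end{proposition}

\begin{proof}
Let $N\supset\Sigma$, let $V\in\V(N)$, and let $v$ be the restriction of $V$ to $\Sigma$. The function $v$ is nonincreasing along the flow $\Phi$, and so it is constant on periodic orbits. By density, $v\circ\Phi_t=v$ for all $t$. In smooth charts, $v$ is locally semiconcave.

Let $z$ lie on a nondegenerate orbit of period $T$. The superdifferential $P$ of $v$ at $z$ is a nonempty, compact, convex subset of the cotangent space. Its elements annihilate $F(z)$, since $v$ is constant on the orbit. The transpose of the derivative of $\Phi_T|_\Sigma$ at $z$ maps $P$ into itself, since $v\circ\Phi_T=v$. By Brouwer's theorem, it fixes some $p\in P$, and nondegeneracy forces $p=0$.

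In a small convex chart, it follows that $v(y)\leq v(z)+\lambda|y-z|^2$ for all $y$ and a dense set of $z$, and hence for all $y$ and $z$. So $v$ is differentiable with derivative zero, and it is constant. Corollary \ref{cor:dual} completes the proof.
\end{proof}

By a theorem of Irie \cite{Irie}, the periodic Reeb orbits of a $C^\infty$-generic contact form on a closed three-manifold are dense, and generically they are all nondegenerate. The proposition thus applies to a generic star-shaped energy level of a Hamiltonian system in $\R^4$. This includes levels close to integrable ones, on which invariant tori confine every solution. By Theorem \ref{thm:classical}, the entire level is still the omega-limit set of a classical algorithm.

\section{A criterion for boundedness}
\label{sec:bounded}

The results above concern bounded sample paths. Sufficient conditions for boundedness are given, for example, in \cite{RS} and \cite{BM}. Lemma \ref{lem:value} yields a condition that is also necessary for a uniform version of this property. It is most useful when $F$ is bounded, since $\E Q$ is then controlled by the step sizes and the noise alone.

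\begin{theorem}\label{thm:bounded}
The following are equivalent.
\begin{itemize}
\item[(a)] For all $r,\ve>0$, there is $R>0$ such that every Robbins--Monro approximation with $\E|x_0|^2+\E Q\leq r$ satisfies $\P(\sup_n|x_n|>R)\leq\ve$.
\item[(b)] There is a semiconcave $V:\R^d\to[0,\infty)$ that decreases at rate $0$ on $\R^d$ and satisfies $V(z)\to\infty$ as $|z|\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Let (b) hold, with $V$ being $\lambda$-semiconcave. Then $V(z)\leq c(1+|z|^2)$ for some $c$. By \eqref{eq:super}, the sequence $V(x_n)+\lambda\E[\sum_{m\geq n}q_m|\F_n]$ is a nonnegative supermartingale with initial mean at most $c(1+r)+\lambda r$. The maximal inequality gives (a).

Let (a) hold. Let $W_{R,\lambda}$ be the function of Lemma \ref{lem:value} with $N=\R^d$, $B=\emptyset$, and $\varphi(z)=\one\{|z|>R\}$. Only chains with $\E Q\leq1/\lambda$ matter in its definition. By Lemma \ref{lem:merge}, the final point of such a chain from $y$ is a term of an approximation with $\E|x_0|^2+\E Q\leq2|y|^2+2/\lambda$. Hence, for each $\lambda$, $W_{R,\lambda}\to0$ uniformly on compact sets as $R\to\infty$.

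For $i\geq1$, pick $R_i$ such that $W_{R_i,2^{-i}}\leq2^{-i}$ on $i\B$, and let $V:=\sum_iW_{R_i,2^{-i}}$. The series converges locally uniformly, and $V$ is $1$-semiconcave. By \eqref{eq:flow}, it decreases at rate $0$ on $\R^d$. The $i$-th term equals $1$ where $|z|>R_i$, so $V(z)\to\infty$ as $|z|\to\infty$.
\end{proof}

\end{document}
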